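\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\RN}{{\mathbb R}^{n+1}}
\newcommand{\sN}{\mathbb{S}^{n}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\hm}{\mathcal H}
\renewcommand{\d}{\,\mathrm{d}}

\title{A short solution to the Christoffel--Minkowski problem for bodies of revolution by averaging double cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Mussnig and Ulivelli that characterizes the area measures of convex bodies of revolution and recovers the body from its measure. The conditions on the measure are read as saying that two functions are probability distribution functions, and the solution is obtained as the corresponding Minkowski average of double cones plus a segment. Its area measure is identified by projecting parallel bodies along the axis. Monge--Amp\`ere measures, integral geometry, valuations, and Minkowski's existence theorem are not needed.
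\end{abstract}

\section{Introduction}
The Christoffel--Minkowski problem is to decide which measures on the unit sphere $\sN$ occur as the $j$th area measure of a convex body in $\RN$. For smooth bodies, this amounts to prescribing an elementary symmetric function of the principal radii of curvature in terms of the normal vector. The case $j=n$ is Minkowski's problem (see \cite[Chapter 8]{Schneider}), and the case $j=1$ was settled by Firey \cite{Firey68} and Berg \cite{Berg}. For the degrees in between, Guan and Ma \cite{GuanMa} found a sufficient condition for regular data.

Much more is known for bodies of revolution. Firey \cite{Firey70} solved the problem in this class under regularity assumptions, and two independent solutions for general measures appeared in 2025. Brauner, Hofst\"atter, and Ortega-Moreno \cite{BHO} use the theory of zonal valuations to reduce the question to Minkowski's problem. Mussnig and Ulivelli \cite{MU} solve a mixed Monge--Amp\`ere equation for each hemisphere and glue the graphs of the conjugate functions, which also yields a formula for the support function.

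\medskip

In this article, we give an elementary proof of the main theorem of \cite{MU}, including uniqueness and the explicit formula. The whole body is produced by one integral of support functions, so that its convexity is evident and no gluing is required. The convergence of this integral comes down to the inequality $\lambda^j\leq\lambda$ for $0\leq\lambda\leq 1$.

\subsection{Christoffel--Minkowski Problem}
Let $n\geq 2$. We write points of $\RN=\Rn\times\R$ as $(x,t)$, use $e_1,\ldots,e_{n+1}$ for the standard basis, and call the direction $e_{n+1}$ vertical. A convex body is a non-empty compact convex set $K\subset\RN$, and $h_K(z)=\max_{w\in K}\langle w,z\rangle$ is its support function. If $K$ has interior points and $\omega\subseteq\sN$ is a Borel set, then $S_n(K,\omega)$ is the Hausdorff measure $\hm^n$ of the set of boundary points with an outer unit normal in $\omega$. The area measures of an arbitrary convex body are the coefficients of the Steiner polynomial
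\begin{equation}
\label{eq:steiner}
S_n(K+B_r,\cdot)=\sum_{j=0}^n\binom nj r^{n-j}S_j(K,\cdot),\qquad r>0,
\end{equation}
where $B_r\subset\RN$ is the centered closed ball of radius $r$ (see \cite[Section 4.2]{Schneider}).

The group $\SO(n)$ acts on the first factor of $\Rn\times\R$. A convex body $K$ that is invariant under this action is a body of revolution, and its radius is $R_K=\max\{|x|:(x,t)\in K\}$. Let $\sN_+$, $\sN_o$, and $\sN_-$ be the sets of all $z\in\sN$ for which $z_{n+1}$ is positive, zero, and negative, respectively. For $z\in\sN$, define $\alpha_z\in[0,\frac\pi2]$ by $\cos(\alpha_z)=|z_{n+1}|$. Given $j\in\{1,\ldots,n\}$ and a finite Borel measure $\mu$ on $\sN$, we put
\[
C_\alpha^\pm=\{z\in\sN_\pm:\alpha_z<\alpha\}\quad\text{and}\quad
F_\mu^\pm(\alpha)=\frac{1}{\sin(\alpha)^{n-j}}\int_{C_\alpha^\pm}|z_{n+1}|\d\mu(z)
\]
for $\alpha\in(0,\frac\pi2]$. By monotone convergence, $F_\mu^\pm$ is left-continuous. Finally, $\mu$ is centered if $\int_{\sN}z\d\mu(z)=0$, and $\kappa_n$ is the volume of the unit ball of $\Rn$.

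\begin{theorem}[Mussnig--Ulivelli {\cite[Theorem 1.1]{MU}}]
\label{thm:main}
For $j\in\{1,\ldots,n\}$ and a finite, centered, $\SO(n)$ invariant Borel measure $\mu$ on $\sN$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\mu=S_j(K,\cdot)$ for some body of revolution $K$ with $R_K>0$.
\item[\rm(b)] Both $F_\mu^+$ and $F_\mu^-$ are non-decreasing, and neither vanishes identically.
\end{enumerate}
If {\rm(b)} holds, define, for $s>0$,
\begin{equation}
\label{eq:data}
p^\pm(s)=\left(\tfrac1{\kappa_n}F_\mu^\pm(\arctan(s))\right)^{\frac1j},\qquad
R=\left(\tfrac1{\kappa_n}F_\mu^-(\tfrac\pi2)\right)^{\frac1j},\qquad
\ell=\frac{\mu(\sN_o)}{j\kappa_nR^{j-1}}.
\end{equation}
Then the body of revolution in {\rm(a)} is unique up to vertical translations, and for some $\tau\in\R$,
\begin{equation}
\label{eq:support}
h_K(z)-\tau z_{n+1}=\begin{cases}
\cos(\alpha_z)\int_0^{\tan(\alpha_z)}p^-(s)\d s&\text{if }z\in\sN_-,\\[2pt]
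R&\text{if }z\in\sN_o,\\[2pt]
\cos(\alpha_z)\left(\int_0^{\tan(\alpha_z)}p^+(s)\d s+c_\mu\right)\quad&\text{if }z\in\sN_+,
\end{cases}
\end{equation}
with the finite constant
\[
c_\mu=\ell+\int_0^\infty\big(R-p^-(s)\big)\d s+\int_0^\infty\big(R-p^+(s)\big)\d s.
\]
\end{theorem}

The substitution $s=\tan(\beta)$ turns these formulas into those of \cite{MU}. There, the two integrals in $c_\mu$ are written as the suprema of their partial integrals, which is the same because the integrands are non-negative.

\subsection{Averages of Double Cones}
For $a,b\geq0$, the convex hull of the horizontal unit disk and the points $a\,e_{n+1}$ and $-b\,e_{n+1}$ is a possibly degenerate double cone. Its support function at $(y,\eta)\in\Rn\times\R$ is $\max\{|y|,a\eta,-b\eta\}$. We obtain the existence part of Theorem~\ref{thm:main} by choosing the two heights at random.

\begin{theorem}
\label{thm:cones}
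In the setting of Theorem~\ref{thm:main}, assume {\rm(b)}. There are probability measures $\nu^\pm$ on $[0,\infty)$ with finite means such that $\nu^\pm([0,s))=p^\pm(s)/R$ for $s>0$, and
\begin{equation}
\label{eq:cones}
h_K(y,\eta)=\frac\ell2|\eta|+R\iint\max\{|y|,a\eta,-b\eta\}\d\nu^+(a)\d\nu^-(b)
\end{equation}
defines a body of revolution $K$ with $R_K=R>0$ and $S_j(K,\cdot)=\mu$.
\end{theorem}

Both theorems are proved in Section~\ref{se:proof}. In Section~\ref{se:comparison}, we explain which ingredients come from earlier work and which steps of the earlier proofs become unnecessary.

\section{Preliminaries}
Besides \eqref{eq:steiner}, we use only the following textbook facts on convexity. The map $K\mapsto h_K$ is an additive bijection from convex bodies onto finite sublinear functions \cite[Section 1.7]{Schneider}. A continuous convex function on an interval is an indefinite integral of its left derivative, which is non-decreasing \cite[Section 24]{Rockafellar}. A convex function on an open convex set is of class $C^1$ if its graph has exactly one supporting hyperplane at each point \cite[Section 25]{Rockafellar}.

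\subsection{Bodies of Revolution}
For a body of revolution $K$ and $s\geq0$, let
\begin{equation}
\label{eq:u}
u_K^\pm(s)=h_K(se_1\pm e_{n+1})=\max_{(x,t)\in K}\big(s|x|\pm t\big).
\end{equation}
These functions are continuous, convex, and non-decreasing, so their left derivatives $p_K^\pm$ on $(0,\infty)$ are non-negative and non-decreasing. By symmetry and homogeneity,
\begin{equation}
\label{eq:h_from_u}
h_K(z)=\cos(\alpha_z)\,u_K^\pm(\tan(\alpha_z))\quad\text{on }\sN_\pm,\qquad h_K(z)=R_K\quad\text{on }\sN_o.
\end{equation}
The points of $K$ farthest from the axis form a set $\{x:|x|=R_K\}\times[-t_K^-,t_K^+]$, whose height we denote by $\ell_K=t_K^++t_K^-$. Both $R_K$ and $\ell_K$ can be read off from the asymptotes of $u_K^\pm$.

\begin{lemma}
\label{le:asymptote}
If $K$ is a body of revolution, then $u_K^\pm(s)-R_Ks\to t_K^\pm$ and $p_K^\pm(s)\to R_K$ as $s\to\infty$.
\end{lemma}
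\begin{proof}
If $(x_s,t_s)\in K$ attains the maximum in \eqref{eq:u}, then
\[
t_K^\pm\leq u_K^\pm(s)-R_Ks=\pm t_s-s(R_K-|x_s|)\leq\pm t_s.
\]
Since $t_s$ is bounded, this forces $|x_s|\to R_K$. Compactness of $K$ then gives $\limsup_{s\to\infty}(\pm t_s)\leq t_K^\pm$, and the first claim follows. The monotone function $p_K^\pm$ has the same limit as $u_K^\pm(s)/s$, which is $R_K$.
\end{proof}

\subsection{Invariant Measures}
The following observation is standard.

\begin{lemma}
\label{le:measure}
A finite, $\SO(n)$ invariant Borel measure $\mu$ on $\sN$ is determined by $\mu(\sN_o)$ and the moments $\int_{C_\alpha^\pm}|z_{n+1}|\d\mu(z)$ with $\alpha\in(0,\frac\pi2)$.
\end{lemma}
\begin{proof}
The moments form the distribution function of $\alpha_z$ under the measure $\cos(\alpha_z)\d\mu(z)$ on $\sN_\pm$. Since $\cos(\alpha_z)>0$ there, they determine, together with $\mu(\sN_o)$, the $\mu$-integral of every continuous function of $z_{n+1}$. An arbitrary continuous function on $\sN$ has the same $\mu$-integral as its average over $\SO(n)$, and this average depends only on $z_{n+1}$ because $n\geq2$.
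\end{proof}

\section{Solution of the Christoffel--Minkowski Problem}
\label{se:proof}

\subsection{Area Measures and Spherical Caps}
The two identities below are known; see \cite[(4.4) and Lemma 4.3]{MU}. We derive them directly from the definition \eqref{eq:steiner}.

\begin{lemma}
\label{le:caps}
If $K$ is a body of revolution, $j\in\{1,\ldots,n\}$, and $\alpha\in(0,\frac\pi2)$, then, with $0^0=1$,
\[
\int_{C_\alpha^\pm}|z_{n+1}|\d S_j(K,z)=\kappa_n\,p_K^\pm(\tan(\alpha))^j\sin(\alpha)^{n-j}
\quad\text{and}\quad
S_j(K,\sN_o)=j\kappa_nR_K^{j-1}\ell_K.
\]
\end{lemma}
\begin{proof}
Let $L=K+B_r$ with $r>0$. Since $u_L^\pm(s)=u_K^\pm(s)+r\sqrt{1+s^2}$, differentiation and Lemma~\ref{le:asymptote} give
\[
p_L^\pm(\tan(\alpha))=p_K^\pm(\tan(\alpha))+r\sin(\alpha),\qquad R_L=R_K+r,\qquad\ell_L=\ell_K.
\]
Each boundary point $(x,t)$ of $L$ belongs to a ball of radius $r$ contained in $L$, and therefore has exactly one outer unit normal $z$. This normal is horizontal precisely when $|x|=R_L$. Such points form the lateral surface of a cylinder, so
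\begin{equation}
\label{eq:equator_L}
S_n(L,\sN_o)=n\kappa_n(R_K+r)^{n-1}\ell_K.
\end{equation}

The boundary points with normal in $\sN_\pm$ form a $C^1$ graph over $\{x:|x|<R_L\}$, on which $|z_{n+1}|\d\hm^n=\mathrm{d}x$. Hence $\int_{C_\alpha^\pm}|z_{n+1}|\d S_n(L,z)$ is the volume of the set $A\subset\Rn$ of those $x$ over which the normal of this graph lies in $C_\alpha^\pm$.

To find $A$, take a point $(x,t)$ of the graph with normal $z$, and put $s=\tan(\alpha_z)$. Then $z$ is a positive multiple of $(sv,\pm1)$ for a unit vector $v\in\Rn$, so
\[
u_L^\pm(s)=s\langle x,v\rangle\pm t\leq s|x|\pm t.
\]
By \eqref{eq:u}, the affine function $\sigma\mapsto\sigma|x|\pm t$ therefore supports $u_L^\pm$ at $s$. Comparing slopes, we obtain $|x|\leq p_L^\pm(\tan(\alpha))$ if $\alpha_z<\alpha$, and $|x|\geq p_L^\pm(\tan(\alpha))$ if $\alpha_z\geq\alpha$. As $p_L^\pm\leq R_L$, the set $A$ lies between the open and the closed centered ball of radius $p_L^\pm(\tan(\alpha))$. Thus,
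\begin{equation}
\label{eq:cap_L}
\int_{C_\alpha^\pm}|z_{n+1}|\d S_n(L,z)=\kappa_n\big(p_K^\pm(\tan(\alpha))+r\sin(\alpha)\big)^n.
\end{equation}
Now insert \eqref{eq:steiner} into \eqref{eq:equator_L} and \eqref{eq:cap_L} and compare the coefficients of $r^{n-j}$, using $n\binom{n-1}{j-1}=j\binom nj$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cones}}
Because $\mu$ is centered, $F_\mu^+(\frac\pi2)=F_\mu^-(\frac\pi2)=\kappa_nR^j$, and this number is positive by (b). Hence $p^\pm/R$ is non-negative, non-decreasing, and left-continuous, with limit $1$ at infinity. It is therefore the distribution function $s\mapsto\nu^\pm([0,s))$ of a probability measure $\nu^\pm$ on $[0,\infty)$.

Let $s=\tan(\alpha)$ with $\alpha\in(0,\frac\pi2)$. Since $p^\pm(s)/R$ and $\sin(\alpha)$ lie in $[0,1]$,
\begin{equation}
\label{eq:domination}
\nu^\pm([0,s))=\frac{p^\pm(s)}R\geq\left(\frac{p^\pm(s)}R\right)^j\sin(\alpha)^{n-j}=\frac1{\kappa_nR^j}\int_{C_\alpha^\pm}\cos(\alpha_z)\d\mu(z).
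\end{equation}
With $\sN_\pm$ in place of $C_\alpha^\pm$, the right side equals $1$. Passing to complements gives
\[
\nu^\pm([s,\infty))\leq\frac1{\kappa_nR^j}\int_{\{z\in\sN_\pm\,:\,\tan(\alpha_z)\geq s\}}\cos(\alpha_z)\d\mu(z).
\]
We integrate over $s\in(0,\infty)$ and apply Tonelli's theorem on both sides to get
\begin{equation}
\label{eq:mean}
\int a\d\nu^\pm(a)\leq\frac1{\kappa_nR^j}\int_{\sN_\pm}\tan(\alpha_z)\cos(\alpha_z)\d\mu(z)\leq\frac{\mu(\sN_\pm)}{\kappa_nR^j}<\infty.
\end{equation}

Consequently, the right side of \eqref{eq:cones} is finite. It is sublinear, because $|\eta|$ and the integrand are, and it depends on $y$ only through $|y|$. So it is the support function of a body of revolution $K$. Setting $|y|=s$ and $\eta=\pm1$, we find
\[
u_K^\pm(s)=\frac\ell2+R\int\max\{s,a\}\d\nu^\pm(a)=\frac\ell2+Rs+\int_s^\infty\big(R-p^\pm(\sigma)\big)\d\sigma.
\]
Since $p^\pm$ is left-continuous, $p_K^\pm=p^\pm$. The last integral tends to $0$ as $s\to\infty$, so Lemma~\ref{le:asymptote} yields $R_K=R$ and $\ell_K=\ell$. By Lemma~\ref{le:caps} and \eqref{eq:data}, the $\SO(n)$ invariant measures $S_j(K,\cdot)$ and $\mu$ have the same moments over caps and the same mass on $\sN_o$. They are equal by Lemma~\ref{le:measure}.\qed

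\subsection{Proof of Theorem~\ref{thm:main}}
Theorem~\ref{thm:cones} shows that (b) implies (a). Conversely, let $K$ be any body as in (a). By Lemma~\ref{le:caps},
\[
F_\mu^\pm(\alpha)=\kappa_n\,p_K^\pm(\tan(\alpha))^j,\qquad\alpha\in(0,\tfrac\pi2).
\]
This is non-decreasing in $\alpha$, and its limit $F_\mu^\pm(\frac\pi2)$ equals $\kappa_nR_K^j>0$ by Lemma~\ref{le:asymptote}. Thus (b) holds, with $p_K^\pm=p^\pm$ and $R_K=R$. The second identity of Lemma~\ref{le:caps} then gives $\ell_K=\ell$.

It follows that $u_K^\pm(s)=u_K^\pm(0)+\int_0^sp^\pm(\sigma)\d\sigma$. Subtracting $Rs$ and letting $s\to\infty$, we obtain from Lemma~\ref{le:asymptote} that
\[
u_K^\pm(0)=t_K^\pm+\int_0^\infty\big(R-p^\pm(\sigma)\big)\d\sigma.
\]
The sum of these two equations is $u_K^+(0)+u_K^-(0)=c_\mu$. Hence $c_\mu$ is finite, and \eqref{eq:h_from_u} becomes \eqref{eq:support} with $\tau=-u_K^-(0)$. The right side of \eqref{eq:support} depends only on $\mu$, so $K$ is unique up to vertical translations.\qed

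\section{Further Discussion}

\subsection{Examples}
If $F_\mu^\pm$ is a positive constant, then $\nu^+=\nu^-$ is the Dirac measure at $0$, and \eqref{eq:cones} reads $h_K(y,\eta)=R|y|+\frac\ell2|\eta|$. The solution is a cylinder, which flattens to a disk when $\mu(\sN_o)=0$. Note that the disk needed no separate treatment above.

If $\mu$ is the restriction of $\hm^n$ to $\sN$, then $F_\mu^\pm(\alpha)=\kappa_n\sin(\alpha)^j$. Here $R=1$ and $\ell=0$, and $\nu^\pm$ has density $(1+a^2)^{-3/2}$. Since
\[
\int_0^\infty\frac{\max\{s,a\}}{(1+a^2)^{3/2}}\d a=\frac{s^2}{\sqrt{1+s^2}}+\frac1{\sqrt{1+s^2}}=\sqrt{1+s^2},
\]
the average \eqref{eq:cones} is the unit ball.

\subsection{Comparison with Earlier Proofs}
\label{se:comparison}
The reduction to one variable goes back to Firey \cite{Firey70}. The description of $K$ by the radii $p_K^\pm$ and the height $\ell_K$ appears, in different parametrizations, in both \cite{BHO} and \cite{MU}. The plan of matching the moments over caps and the mass of the equator is that of \cite{MU}, and the comparison of coefficients in \eqref{eq:cap_L} is the geometric counterpart of \cite[Lemma 3.1]{MU}. Minkowski averages are classical, as is the representation of a convex function of one variable through the functions $s\mapsto\max\{s,a\}$. Cones over the horizontal disk have served as test bodies for zonal valuations in \cite{Knoerr,BHOKlain}.

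The present proof is simpler than that of \cite{MU} at three points.

\emph{Construction.} In \cite{MU}, two entire mixed Monge--Amp\`ere equations are solved, the solutions are conjugated, and the resulting graphs are joined by a cylinder. All of this is replaced by formula \eqref{eq:cones}.

\emph{Boundedness.} In \cite{MU}, the graphs are shown to have finite area. This uses a comparison of two mixed Monge--Amp\`ere measures, a Kubota-type formula for convex functions from \cite{HMU}, and the duality between restrictions and projections. Here it suffices to integrate the elementary inequality \eqref{eq:domination}. In addition, \eqref{eq:mean} gives the explicit bound $c_\mu\leq\mu(\sN)/(\kappa_nR^{j-1})$ for the height of the solution.

\emph{Computation of the area measure.} In \cite{MU}, the identities of Lemma~\ref{le:caps} rest on two further results of \cite{HMU}, namely the correspondence between mixed area measures and mixed Monge--Amp\`ere measures, and a Kubota-type formula for mixed area measures with the disk. Here they follow from the volume of a ball and the lateral area of a cylinder.

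The proof in \cite{BHO}, and its variant outlined in \cite[Section 5.4]{MU}, pass from $S_j(K,\cdot)$ to a mixed area measure with the disk by means of the valuation theory developed in \cite{BHOKlain}. They then apply a Kubota-type formula and Minkowski's existence theorem. None of these results is used above. The theorems of \cite{BHO} also cover reference bodies other than the ball, which we have not considered.

\end{document}
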